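\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title{Sharp threshold for temperature oscillations in the microcanonical
ensemble:\\ The $1d$ evaporation model and microscopic phase transitions in
arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the temperature of the isolated square-well chain of Hilbert
and Dunkel oscillates as a function of energy. For large particle number $N$,
the threshold value of the reduced density is
$\rho_c=\frac{1+\sqrt2}{2}\exp[-\pi\sqrt{N/\ln(KN)}\,]$, with
$K=8\pi^2(3-2\sqrt2)$, up to a factor that tends to one. Above the threshold
the heat capacity is positive at every energy, although all $N-1$ singularities
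of the entropy are still present. Below it, we find the energies at which
oscillations occur. The proof uses a Lee--Yang type theorem for the Fisher
zeros of the chain. We also prove that $N-1$ non-analytic microscopic phase
transitions, with oscillations of temperature and pressure, occur at low
density in every dimension and for every finite-range pair potential with an
attractive tail. In the dilute limit, the concave envelope of the critical
energies determines the distribution of the Fisher zeros.
\end{abstract}

\maketitle

\section{Introduction}

A small isolated system can become colder when it receives energy. In the
microcanonical ensemble (MCE), the entropy of finitely many particles need not
be concave~\cite{WB} or analytic~\cite{DH,CK}. Hilbert and Dunkel~\cite{HD}
exhibited both effects in a solvable $1d$ model of evaporation. Its entropy has
$N-1$ singular points, called microscopic phase transitions (PTs). Their
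examples show that the temperature oscillates around these points if the
particle number and the density are small. They argued that this behavior
should be generic in any dimension. They also asked for a mathematical link
between the singularities and the distribution of zeros (DOZ) of the partition
function of the canonical ensemble (CE).

Related work treats Lennard-Jones chains of up to four particles~\cite{DH} and
one-body models~\cite{Campisi}. For smooth potentials, each non-degenerate
stationary point is known to produce a singularity of definite
order~\cite{KSS,CKN}. A singularity of high order, however, need not make the
caloric curve bend back. On the canonical side, a convex intruder of the
entropy has been related to a vertical line of zeros, numerically~\cite{TAP}
and by an approximate expansion~\cite{RC}. To our knowledge, neither the
boundary of the oscillatory regime of the model nor a proof of the general
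picture proposed in Ref.~\cite{HD} has been given.

This article supplies both. In the MCE we locate the onset of the temperature
oscillations, including the prefactor of the critical density (Theorem~1), and
we determine which energies oscillate (Theorem~2). We then establish the $N-1$
microscopic PTs in arbitrary dimension (Theorem~3). In the CE we prove that the
zeros of the chain lie on horizontal lines (Theorem~4). Finally, we express the
dilute limit of the DOZ through the critical energies of the MCE in arbitrary
dimension (Theorem~5). The proofs are collected in the Appendix.

\section{The model}

We study $N\ge2$ classical particles in the box $[0,L]^d$, with the usual
kinetic energy and potential energy $U=\sum_{i<j}U_{\rm pair}(|q_i-q_j|)$. We
set $k_B=1$. The phase volume is
\begin{equation}\label{Omega}
\Omega(E,L)\propto\int_{[0,L]^{dN}}(E-U)_+^{\nu}\,\diff q,\qquad \nu=dN/2,
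\end{equation}
with a prefactor independent of $E$ and $L$. As in Ref.~\cite{HD}, the entropy
is $S=\ln\Omega$. Temperature and pressure are defined by $1/T=\partial_ES$ and
$P/T=\partial_VS$, where $V=L^d$. Since $T'=-T^2S''$, the heat capacity is
negative exactly where $S''>0$.

The \emph{chain} is the model of Ref.~\cite{HD}. It has $d=1$, a hard core of
diameter $d_{\rm hc}$, and an adjacent square well of width
$r_0\le d_{\rm hc}$. The well depth is our unit of energy. We write
\[
M=N-1,\qquad \lambda=L-Md_{\rm hc},\qquad \rho=Nr_0/\lambda,\qquad
\Lambda=\ln(1/\rho),\qquad \eps=E+M .
\]
Thus $\rho$ is the reduced density and $\eps$ is the energy above the ground
state. We keep the assumption $\lambda>Mr_0$ of Ref.~\cite{HD}. Let $J$ be the
number of broken bonds, and let $w_j$ be the configurational volume with $J=j$.
The exact solution of Ref.~\cite{HD} can be written as
\begin{equation}\label{exact}
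\Omega\propto\sum_{j=0}^Mw_j(\eps-j)_+^{N/2},\qquad
Q(y)\equiv\sum_{j=0}^Mw_jy^j=\sum_{l=0}^M\binom Ml(\lambda-lr_0)^N(y-1)^l .
\end{equation}

A \emph{general system} has any dimension $d\ge1$ and a measurable pair
potential that is bounded below, with the value $+\infty$ allowed. We require
constants $0<r_1<r_2<R$ and $u_*>0$ such that
\begin{equation}\label{tail}
U_{\rm pair}=0\ \text{on }[R,\infty),\qquad
U_{\rm pair}\le0\ \text{on }[r_1,R),\qquad
U_{\rm pair}\le-u_*\ \text{on }[r_1,r_2].
\end{equation}
Square wells and truncated Lennard-Jones or Morse potentials qualify. Join two
particles if their distance is less than $R$, and call the connected components
\emph{clusters}. Let $\cE_k$ be the essential infimum of $U$ over the
configurations in unbounded space that have exactly $k$ clusters. Set
$\cE_{N+1}=\infty$.

\section{Microcanonical ensemble}

We begin with the chain. Define
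\begin{equation}\label{rhoc}
\rho_c(N)=\frac{1+\sqrt2}{2}\,
\exp\left(-\pi\sqrt{\frac{N}{\ln(KN)}}\right),\qquad K=8\pi^2(3-2\sqrt2).
\end{equation}

\begin{theorem}
For every $\eta\in(0,1)$ there is an $N_0$ such that the following holds for
all $N\ge N_0$.

(a) If $\rho\ge(1+\eta)\rho_c(N)$, then $\diff T/\diff E>0$ at every energy
above the ground state.

(b) If $\rho\le(1-\eta)\rho_c(N)$, then $\diff T/\diff E<0$ on some interval of
energies.
\end{theorem}

The entropy is singular at $\eps=1,\dots,M$ in both cases. Hence the
microscopic PTs alone do not imply cooling by evaporation. At fixed density,
the intervals of negative heat capacity disappear altogether at a finite
particle number. Inverting Eq.~\eqref{rhoc} shows that this number behaves as
\[
N_c\sim\frac{2}{\pi^2}\,\Lambda^2\ln\Lambda\qquad(\rho\to0).
\]

Next we locate the oscillations. Call $\eps$ \emph{oscillatory} if $T$ is not
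monotone on $[\eps-2,\eps+2]$, and put
\begin{equation}\label{W}
W(x)=\frac{x(1-x)}{2-x},\qquad u_N=\frac{e^{\pi^2N/\Lambda^2}}{8\pi^2N}.
\end{equation}
On $[0,1]$, the function $W$ has a unique, non-degenerate maximum
$W_*=3-2\sqrt2$ at $x_*=2-\sqrt2$.

\begin{theorem}
Let $N\to\infty$ with $u_N\to u\in[0,\infty)$ and $\eps/N\to x\in(0,1)$. For
large $N$, the energy $\eps$ is oscillatory if $W(x)>u$, and it is not
oscillatory if $W(x)<u$. Consequently, the oscillatory fraction of the interval
$0<\eps<M$ tends to
\[
\sqrt{1-6u+u^2}\quad\text{if }u\le3-2\sqrt2,\qquad\text{and to }0\text{ otherwise.}
\]
\end{theorem}

As the density is lowered, oscillations therefore spread from the energy at
which a fraction $2-\sqrt2$ of the bonds is broken. They eventually cover
almost the whole dissociation range. Both theorems also hold for the Boltzmann
entropy $\ln\partial_E\Omega$, since the proofs are unchanged when the exponent
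in Eq.~\eqref{exact} is lowered by one.

The mechanism is visible in the curvature formula derived in the Appendix. Near
the threshold it reads, up to a controlled error,
\begin{equation}\label{mechanism}
S''\simeq-\frac1{\sigma^2}-8\pi^2e^{-\pi^2N/\beta^2}\cos\vartheta .
\end{equation}
Here $\beta=\Lambda+O(1)$ is the corresponding canonical inverse temperature,
$\sigma^2\simeq NW(x)$ is the energy variance, and the phase $\vartheta$
advances by $2\pi$ per unit energy. The first term is the usual thermodynamic
curvature. The second comes from the discreteness of the binding energy and is
damped by the fluctuations of the kinetic energy. The threshold is reached when
the two terms have equal size.

We now turn to general systems, for which no closed form like
Eq.~\eqref{exact} is available.

\begin{theorem}
For a general system with $N$ fixed, the following holds.

(a) $\cE_1<\cE_2<\dots<\cE_N=0$.

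(b) For each $k=2,\dots,N$, the entropy is non-analytic at $E=\cE_k$ for all
$L>(N-1)R$, with at most $dN$ exceptional values of $L$.

(c) If $\cE_k<E\le\cE_{k+1}$, then $T_\infty(E)=\lim_{L\to\infty}T(E,L)$
exists, and
\[
0<T_\infty(E)\le\frac{2(E-\cE_k)}{dN},\qquad
\lim_{L\to\infty}PV=k\,T_\infty(E).
\]
\end{theorem}

(For $dN=2$, energy derivatives are taken from the left.) By part (c),
$T_\infty$ is positive at each of $\cE_2,\dots,\cE_N$ and tends to zero
immediately above it. In every sufficiently large box, temperature and pressure
therefore undergo at least $N-1$ drops, separated by rises. This proves, for
all potentials satisfying Eq.~\eqref{tail}, the genericity anticipated in
Ref.~\cite{HD}.

\section{Canonical ensemble}

The canonical partition function is a constant times $\beta^{-\nu}Z(\beta)$,
where $Z(\beta)=\int e^{-\beta U}\diff q$. For the chain,
$Z=e^{\beta M}Q(e^{-\beta})$. Hilbert and Dunkel reported, without a general
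proof, that the imaginary parts of its zeros are odd multiples of $\pi$. This
holds for all admissible parameters.

\begin{theorem}
For the chain there are real numbers $b_1<\dots<b_M$ such that
\[
Q(y)=w_0\prod_{i=1}^M(1+e^{b_i}y).
\]
Hence the Fisher zeros are simple and equal to $b_i+(2l+1)\pi\mathrm i$, with
$l\in\mathbb Z$.
\end{theorem}

In the CE, $J$ is thus distributed as a sum of $M$ independent Bernoulli
variables with success probabilities $(1+e^{\beta-b_i})^{-1}$; see
Ref.~\cite{Pitman} for this classical consequence of real zeros. Its variance
is
\[
v=\frac14\sum_{i=1}^M\cosh^{-2}\left(\frac{\beta-b_i}{2}\right).
\]
This is the leading part of $\sigma^2$ in Eq.~\eqref{mechanism}, so the DOZ
enters the criterion for negative heat capacity directly.

For a general system, consider the least concave majorant of the points
$(\cE_k,k)$, $k=1,\dots,N$. It is a polygonal line. We denote the edge between
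consecutive vertices $(\cE_k,k)$ and $(\cE_{k'},k')$ by $(k,k')$.

\begin{theorem}
Fix $N$, let $L\to\infty$, and put $\ell=\ln(V/R^d)$. Place a mass $1/\ell$ at
$s=\beta/\ell$ for each zero $\beta$ of $Z$ in the right half-plane, counted
with multiplicity. This measure converges vaguely on $\mathrm{Re}\,s>0$ to a
sum of uniform measures on vertical lines. Each edge $(k,k')$ contributes the
line
\[
\mathrm{Re}\,s=\frac{k'-k}{\cE_{k'}-\cE_k},\qquad\text{with linear density}\quad
\frac{\cE_{k'}-\cE_k}{2\pi}.
\]
\end{theorem}

This answers the question of Ref.~\cite{HD} in the dilute limit: the critical
energies of the MCE determine the limiting DOZ. The converse fails, because the
limiting DOZ records only the concave majorant. For example, three square-well
particles in $d\ge2$ have $(\cE_1,\cE_2,\cE_3)=(-3,-1,0)$. The temperature
drops twice, but the zeros form the single line $\mathrm{Re}\,s=2/3$, whose
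position and density do not involve $\cE_2$.

The density in Theorem~5 has the form familiar from first-order
transitions~\cite{GR,RC}. At real temperature, piecewise linear free energies
in a coupled dilute and low-temperature limit were obtained in
Refs.~\cite{CKMS,JKM}. Theorem~5 concerns complex temperature and fixed $N$.

\section{Summary}

The temperature oscillations of the evaporation chain have a sharp threshold,
given by Eq.~\eqref{rhoc}, and their extent in energy is given by Theorem~2.
The $N-1$ microscopic PTs, and the accompanying drops of temperature and
pressure at low density, require neither one dimension nor exact solvability.
Their energies fix the dilute limit of the Fisher zeros.

Theorems~1 and~2 are asymptotic in $N$, and we have not made $N_0$ explicit. We
have also not determined the threshold for pressure oscillations, or the
threshold for temperature oscillations when $d\ge2$. The latter would require
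control of the surface energy of large clusters.

\appendix
\section*{Appendix}

\subsection*{A. Zeros and weights of the chain}

\emph{Proof of Theorem 4.}
We use Laguerre's classical argument based on Rolle's theorem~\cite{PS}. Put
$a=r_0/\lambda<1/M$ and $D=1-at\,\diff/\diff t$. By Eq.~\eqref{exact},
\[
Q(1+t)=\lambda^ND^N(1+t)^M .
\]
Suppose that $q$ has degree $M$, a zero of multiplicity $n\ge0$ at $-1$, and
$M-n$ simple zeros in $(-\infty,-1)$. For $t<0$,
\[
Dq=-at\,|t|^{1/a}\bigl(|t|^{-1/a}q\bigr)' ,
\]
and $|t|^{-1/a}q\to0$ as $t\to-\infty$. Thus $Dq$ vanishes between any two
consecutive distinct zeros of $q$, and also to the left of the smallest one. If
$n\ge1$, it has in addition a zero of multiplicity $n-1$ at $-1$. This accounts
for all $M$ zeros of $Dq$, whose degree is $M$ because $aM<1$. So $Dq$ has the
same property as $q$, with $n$ replaced by $\max(n-1,0)$. After $N$ steps all
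zeros are simple and satisfy $t<-1$, that is, $y<0$. $\square$

\medskip
We also need estimates for the weights. Remove the hard cores and order the
particles. Integrating over the $j$ long gaps and the two gaps at the walls
gives
\begin{equation}\label{wj}
w_j=\frac{N!}{(j+1)!}\binom Mj\int_{[0,r_0]^{M-j}}
\Bigl(\lambda-jr_0-\sum_iz_i\Bigr)^{j+1}\diff z .
\end{equation}
Bounding one integration variable in $w_0$ by $r_0$ yields
$w_1/w_0\le M\lambda/(2r_0)\le N^2e^\Lambda$.

For real $\beta$, let $J$ have the law $p_j\propto w_je^{-\beta j}$, with mean
$\mu$, variance $v$ and third cumulant $\kappa$. By Theorem~4, $p_j$ is
log-concave and $\sum_ie^{b_i}=w_1/w_0$. Therefore
\begin{equation}\label{basic}
\frac{w_j}{w_0}\le(N^2e^\Lambda)^j,\qquad \mu\le N^2e^{\Lambda-\beta},\qquad
|\kappa|\le v\le\min(\mu,M-\mu).
\end{equation}

From here to the end of part C, $N$ is large. The letter $C$ and the $O$-terms
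denote bounds that are uniform in $N,\rho,\beta,\eps$ in the stated ranges. Set
\[
B=\pi\sqrt{N/\ln N},
\]
and call the chain \emph{dilute} if $\Lambda\ge B/5$. In that case $\rho$ is
smaller than any power of $1/N$. The bracket in Eq.~\eqref{wj} lies between
$(1-\rho)\lambda$ and $\lambda$, so
\begin{equation}\label{laguerre}
p_j\propto\binom Mj\frac{y^j}{(j+1)!}\,[1+O(N\rho)],\qquad y=Ne^{\Lambda-\beta}.
\end{equation}
Dropping the last factor changes the first three cumulants by
$O(N^4\rho)=o(1)$. The resulting weights obey $j(j+1)p_j=y(M-j+1)p_{j-1}$. Sum
this relation over $j$, and then differentiate the result with respect to
$\ln y$. For these weights we obtain
\[
y(M-\mu)=\mu^2+\mu+v,\qquad (2\mu+y)v=\mu^2+\mu-\kappa .
\]
By Eq.~\eqref{basic}, $v$ and $\kappa$ are $O(N)$. Hence, in the dilute case
and for $x=\mu/N$ in a compact subset of $(0,1)$,
\begin{equation}\label{moments}
\beta=\Lambda+\chi(x)+O(1/N),\qquad v=NW(x)+O(1),\qquad
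\chi(x)=\ln\frac{1-x}{x^2}.
\end{equation}

\subsection*{B. Curvature of the entropy}

Let $\alpha=N/2+1$ and $\beta>0$. Let $G$ be independent of $J$, with gamma
density $g(z)\propto z_+^{\alpha-1}e^{-\beta z}$. The density of $J+G$ is
\[
f(\eps)=\sum_jp_j\,g(\eps-j)\propto e^{-\beta\eps}\Omega(\eps).
\]
Thus $S''=(\ln f)''$ for \emph{every} choice of $\beta$. Exponential tilting
followed by Fourier inversion is a standard route to log-concavity~\cite{OR}.
Here the Fourier contribution near $2\pi$ must be retained. Define
\begin{gather*}
\tau=\alpha/\beta^2,\qquad \sigma^2=v+\tau,\qquad \eps_\beta=\mu+\alpha/\beta,\\
A=(1+4\pi^2/\beta^2)^{-\alpha/2},\qquad \Gamma=8\pi^2\sigma^2A,\qquad
\vartheta=2\pi\eps-\alpha\arctan(2\pi/\beta).
\end{gather*}
The mean $\eps_\beta$ decreases continuously from $\infty$ to $0$ as $\beta$
increases.

\begin{lemma}
Let $\beta\le1.05B$ and $|\eps-\eps_\beta|\le2$.

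(i) If $v\le N^{1/10}$ or $\tau\ge\ln N$, then $\sigma^2S''(\eps)=-1+o(1)$,
uniformly.

(ii) Otherwise, with $\delta=\sigma^{-1}\ln N$,
\[
\sigma^2S''(\eps)=-1-\Gamma\cos\vartheta+O\bigl(\delta(1+\Gamma)\bigr).
\]
\end{lemma}

\emph{Proof.}
The assumption on $\beta$ gives $2\pi^2\tau\ge0.9\ln N$. Let $\varphi_J$ and
$\varphi_G(t)=(1-\mathrm it/\beta)^{-\alpha}$ be the characteristic functions
of $J$ and $G$, and let $\varphi=\varphi_J\varphi_G$. Fourier inversion gives
\begin{equation}\label{inversion}
S''=-\frac{I_2}{I_0}-\frac{|I_1|^2}{I_0^2},\qquad
I_k=\int_{\mathbb R}t^k\varphi(t)e^{-\mathrm it\eps}\diff t .
\end{equation}
The Bernoulli representation implies
\[
|\varphi_J(t)|\le e^{-v(1-\cos t)}\le e^{-2vt^2/\pi^2}\qquad(|t|\le\pi).
\]
Write $\gamma(t)=|\varphi_G(t)|=(1+\tau t^2/\alpha)^{-\alpha/2}$. Since
$(1+z/n)^n$ increases with $n$, we have
$\gamma\le\gamma^{0.01}\le C(1+\tau t^2)^{-4}$.

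\emph{Central part.}
On $|t|\le\pi$, these bounds give $|\varphi|\le C(1+\sigma^2t^2)^{-4}$. On
$|t|\le1$, each Bernoulli factor contributes at most a constant times its
variance to $|(\ln\varphi)'''|$. Hence
\[
|(\ln\varphi)'''|\le C(v+\alpha/\beta^3)\le C\sigma^3\delta_0,\qquad
\delta_0=\sigma^{-1}+N^{-1/2}.
\]
For $z=\sigma t$ with $|z|\le\delta_0^{-1/3}$, it follows that
\[
\varphi(t)e^{-\mathrm it\eps}=e^{-z^2/2}\bigl[1+O\bigl(\delta_0(|z|+|z|^3)\bigr)\bigr].
\]
Larger $|z|$ contribute $O(\delta_0^{5/3})$ to the rescaled integrals. So the
range $|t|\le\pi$ contributes $1,0,1$ to $\sigma^{k+1}I_k/\sqrt{2\pi}$ for
$k=0,1,2$, with errors $O(\delta_0)$.

\emph{Tails.}
For $t_0\ge\pi$, the factorization $\gamma=\gamma^{0.99}\gamma^{0.01}$ gives
\[
\int_{|t|>t_0}t^2\gamma\,\diff t\le C\tau^{-4}\gamma(t_0)^{0.99}.
\]
Now $\gamma(t_0)$ decreases with $\tau$, and for fixed $t_0$ it equals
$e^{-\tau t_0^2/2+o(1)}$ when $\tau=O(\ln N)$. The lower bound on $\tau$ thus
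gives $\gamma(\pi)\le CN^{-0.225}$ and $\gamma(3\pi)\le CN^{-2.025}$. Therefore
\begin{equation}\label{tails}
\int_{|t|>\pi}t^2\gamma\,\diff t\le C\tau^{-4}N^{-1/5},\qquad
\int_{|t|>3\pi}t^2\gamma\,\diff t\le C\tau^{-4}N^{-2}.
\end{equation}
If $\tau\ge\ln N$, the first bound improves to $C\tau^{-4}N^{-2}$. Since
$\sigma^3\le C(v^{3/2}+\tau^{3/2})$ and $v\le N$, the range $|t|>\pi$
contributes $o(1)$ to $\sigma^{k+1}I_k$ in case (i). This proves (i).

\emph{Side bands.}
In case (ii) we have $\sigma^2\le N$, so $\delta_0=O(\delta)$. By
Eq.~\eqref{tails}, the range $|t|>3\pi$ contributes $O(\delta)$ to
$\sigma^{k+1}I_k$. It remains to treat $t=2\pi+s$ with $|s|\le\pi$, and its
mirror image. Because $|(\ln\varphi_G)'(t)-\mathrm i\alpha/\beta|\le\tau|t|$,
\[
\varphi_G(2\pi+s)=\varphi_G(2\pi)\,e^{\mathrm is\alpha/\beta+\zeta(s)},\qquad
|\zeta(s)|\le3\pi\tau|s| .
\]
Since $\varphi_J$ is $2\pi$-periodic, this band contributes to $I_k$ the amount
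\[
(2\pi)^kAe^{-\mathrm i\vartheta}\int_{-\pi}^{\pi}
\varphi_J(s)e^{-\mathrm is\mu}
\bigl[1+O\bigl(\tau|s|e^{C\tau|s|}\bigr)\bigr]\diff s .
\]
The central estimate, applied without $G$, evaluates the leading integral as
$\sqrt{2\pi/v}\,[1+O(v^{-1/2})]$. The error integral is $O(\tau/v)$, by the
Gaussian bound on $\varphi_J$ and because $\tau^2=o(v)$. Hence the whole
integral is $\sqrt{2\pi}\,\sigma^{-1}[1+O(\delta)]$. Adding the mirror band, we
obtain
\[
\frac{\sigma I_0}{\sqrt{2\pi}}=1+O(\delta+A),\qquad
\sigma^2|I_1|=O(\delta+\sigma A),\qquad
\frac{\sigma^3I_2}{\sqrt{2\pi}}=1+\Gamma\cos\vartheta+O\bigl(\delta(1+\Gamma)\bigr).
\]
Finally, $A=\gamma(2\pi)\le CN^{-0.9}=O(\delta)$. Substitution in
Eq.~\eqref{inversion} proves (ii). $\square$

\medskip
In case (ii), the condition $\tau<\ln N$ gives $\beta\ge B/(\sqrt2\pi)$. Also
$\mu\ge v\ge1$, so Eq.~\eqref{basic} gives $\beta\le\Lambda+2\ln N$. The chain
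is therefore dilute, and expanding $\ln A$ yields
\begin{equation}\label{Gamma}
\ln\Gamma=\ln(8\pi^2\sigma^2)-\frac{\pi^2N}{\beta^2}
+O\Bigl(\frac{\ln^2N}{N}\Bigr).
\end{equation}

Two further lemmas cover the lowest energies and the lowest densities.

\begin{lemma}
If $\Lambda\le1.03B$, then $S''(\eps)<0$ for $0<\eps\le\eps_{1.05B}$.
\end{lemma}

\emph{Proof.}
By Eq.~\eqref{basic}, $\eps_{1.05B}\le\alpha/(1.05B)+1$. Thus
$(\nu-2)/\eps\ge1.04B$, where $\nu=\alpha-1$. For $i=0,1,2$ define
\[
\xi_i=\sum_{j\ge1}\frac{w_j}{w_0}\,(1-j/\eps)_+^{\nu-i}.
\]
Then $0\le\xi_i\le\sum_{j\ge1}(N^2e^{\Lambda-1.04B})^j\le2N^2e^{-0.01B}$.
Differentiating Eq.~\eqref{exact} gives
\[
\eps^2S''=\nu(\nu-1)\frac{1+\xi_2}{1+\xi_0}
-\nu^2\Bigl(\frac{1+\xi_1}{1+\xi_0}\Bigr)^2=-\nu+o(1).\qquad\square
\]

\begin{lemma}
If $\Lambda\ge1.03B$ and $\eps/N$ lies in a fixed compact subset of $(0,1)$,
then $S''$ takes both signs on $[\eps-2,\eps+2]$.
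\end{lemma}

\emph{Proof.}
Put $j_0=\lfloor\eps-\alpha/\Lambda\rfloor=\eps-o(N)$, and choose $\beta$ so
that $p_{j_0+1}=p_{j_0}$. Equation~\eqref{laguerre} gives
$\beta=\Lambda+O(1)$. Consequently
\[
\alpha/\beta-\alpha/\Lambda=O(\tau),\qquad 2\pi^2\tau\le0.95\ln N,\qquad
A\ge e^{-2\pi^2\tau}\ge N^{-0.95}.
\]
The same equation gives $\ln(p_{j+1}/p_j)=O((1+|j-j_0|)/N)$ whenever $|j-j_0|$
is at most a small fixed multiple of $N$. Together with log-concavity, this
implies
\begin{equation}\label{flat}
1-C(j-j_0)^2/N\le p_j/p_{j_0}\le1\qquad(j\in\mathbb Z).
\end{equation}
Outside the range just described, the lower bound is trivial.

Write $F=f/p_{j_0}$, and let $I\subset[\eps-2,\eps+2]$ be a half-open interval
of length one. By Eq.~\eqref{flat},
\[
F(z)\le\Pi(z)\equiv\sum_{j\in\mathbb Z}g(z-j).
\]
The function $\Pi$ has period one and mean one, and its first Fourier
coefficient has modulus $A$. The same coefficient belongs to the non-negative
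function $\Pi-\min\Pi$, so $A\le1-\min\Pi$. Hence $I$ contains a \emph{low}
point, where $F\le1-A$.

On the other hand, $\int_IF$ is the expectation of $p_{j(G)}/p_{j_0}$, where
$j(G)$ is the unique integer with $j(G)+G\in I$. We have
$|j(G)-j_0|\le|G-\alpha/\beta|+C(1+\tau)$, and $G$ has variance $\tau$. Thus
Eq.~\eqref{flat} gives
\[
\int_IF\ge1-C(1+\tau)^2/N>1-A .
\]
So $I$ also contains a \emph{high} point, where $F>1-A$. Three consecutive unit
intervals therefore contain both the pattern high--low--high and the pattern
low--high--low. Hence $\ln F$ is neither concave nor convex there. $\square$

\subsection*{C. The threshold}

\emph{Proof of Theorem 1.}
Set
\[
\beta_c=\pi\sqrt{\frac{N}{\ln(KN)}}<B,\qquad
h=\frac{2\ln(KN)}{\beta_c}\asymp\frac{(\ln N)^{3/2}}{\sqrt N}.
\]
Note that $K=8\pi^2W_*$ and $e^{\chi(x_*)}=(1+\sqrt2)/2$. Hence
$\ln(1/\rho_c)=\beta_c-\chi(x_*)$.

In case (ii) of Lemma~1, with $x=\mu/N\in[0.1,0.9]$, Eqs.~\eqref{moments}
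and~\eqref{Gamma} give
\begin{equation}\label{master}
\ln\Gamma=\ln\frac{W(x)}{W_*}+H(\beta)+O(h^2),\qquad
H(\beta)=\ln(KN)-\frac{\pi^2N}{\beta^2}.
\end{equation}
The function $H$ is increasing, and $H(\beta_c+z)=hz+O(h^2)$ for bounded $z$.
Moreover $\sigma^2\asymp N$ in this range, so $\delta=o(h)$.

(a) Here $\Lambda\le\beta_c<B$. Lemma~2 covers $\eps\le\eps_{1.05B}$. Every
larger energy equals $\eps_\beta$ for some $\beta<1.05B$, so Lemma~1 applies.
In case (i) we have $S''<0$ at once. In case (ii) we distinguish two ranges of
$x$.

Suppose first that $x\notin[0.1,0.9]$. Then $v\le0.1N$ by Eq.~\eqref{basic}.
Also $\beta\le\beta_c+2\ln N$, so $\pi^2N/\beta^2\ge\ln(KN)-o(1)$.
Equation~\eqref{Gamma} gives $\Gamma\le0.1/W_*+o(1)<0.6$. Since $\delta\to0$,
we conclude that $S''<0$.

Suppose next that $x\in[0.1,0.9]$. By Eq.~\eqref{moments},
\[
\beta\le\beta_c-\ln(1+\eta)+\chi(x)-\chi(x_*)+O(1/N).
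\]
The maximum of $W$ is non-degenerate. Hence Eq.~\eqref{master} gives, for some
$c>0$,
\[
\ln\Gamma\le-c(x-x_*)^2+Ch|x-x_*|-h\ln(1+\eta)+O(h^2)
\le-h\ln(1+\eta)+O(h^2).
\]
Thus $\sigma^2S''\le-h\ln(1+\eta)+o(h)<0$.

(b) If $\Lambda\ge1.03B$, apply Lemma~3. Otherwise choose $\beta$ so that
$\mu=x_*N$. By Eq.~\eqref{moments},
\[
\beta_c+|\ln(1-\eta)|-O(1/N)\le\beta\le1.05B,
\]
and case (ii) of Lemma~1 applies. Equation~\eqref{master} gives
$\ln\Gamma\ge h|\ln(1-\eta)|-O(h^2)$. Choose $\eps$ within distance one of
$\eps_\beta$ such that $\cos\vartheta=-1$. Then
\[
\sigma^2S''=\Gamma-1+o\bigl(h(1+\Gamma)\bigr)>0.\qquad\square
\]

\emph{Proof of Theorem 2.}
Since $u<\infty$ and $\Lambda>-\ln2$, we have $\Lambda\ge(1-o(1))B$. Along any
subsequence with $\Lambda\ge1.03B$ we have $u_N\to0$, and Lemma~3 gives the
claim. We may therefore assume $\Lambda<1.03B$.

Choose $\beta$ so that $\eps_\beta=\eps$. For small fixed $c>0$, the two
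inverse temperatures with $\mu=(x\pm c)N$ equal $\Lambda+O(1)$, by
Eq.~\eqref{moments}. Their mean energies are $(x\pm c)N+o(N)$. By monotonicity,
$\beta$ lies between them. Hence $\beta=\Lambda+O(1)$ and $\mu/N\to x$, and
case (ii) of Lemma~1 applies. Since
$\pi^2N/\beta^2=\pi^2N/\Lambda^2+o(1)$, Eqs.~\eqref{moments} and~\eqref{Gamma}
give
\[
\Gamma=(1+o(1))\,W(x)/u_N .
\]
If $W(x)>u$, the term $\Gamma\cos\vartheta$ makes $S''$ take both signs on
$[\eps-2,\eps+2]$. If $W(x)<u$, then $S''<0$ throughout that interval.

On $(0,1)$, the condition $W(x)>u$ is equivalent to $x^2-(1+u)x+2u<0$. For
$u<W_*$ this defines an interval of length $\sqrt{1-6u+u^2}$, and for
$u\ge W_*$ the empty set. Dominated convergence gives the stated fraction.
$\square$

\subsection*{D. General systems}

In this part $N$ is fixed, lengths are measured in units of $R$, and constants
may depend on the system. A configuration with $k$ clusters is described by a
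partition of the particle labels, the positions of one reference particle in
each cluster, and the remaining relative coordinates. The relative coordinates
range over a bounded set and determine $U$.

Let $\cM_k$ be the image under $U$ of Lebesgue measure on the relative
coordinates, restricted to $U<\infty$ and summed over all partitions into $k$
clusters. It is a finite measure, and its support begins at $\cE_k$. For given
relative coordinates, the admissible reference positions in the box have volume
between $(1-C/L)V^k$ and $V^k$. The configurational distribution of $U$ is
therefore
\begin{equation}\label{clusters}
\sum_{k=1}^NV^k\cM_{k,L},\qquad (1-C/L)\,\cM_k\le\cM_{k,L}\le\cM_k .
\end{equation}

\emph{Proof of Theorem 3.}
(a) Clearly $\cE_N=0$. For any $c>0$, take a set of positive measure of
relative coordinates with $k+1$ clusters and $U<\cE_{k+1}+c$. Translate one
cluster relative to a second, keeping the others far away. The distance between
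the two clusters is a continuous function of the translation and takes every
non-negative value. It therefore lies in $(r_1,r_2)$ on a non-empty open set of
translations. On that set the two clusters merge, and by Eq.~\eqref{tail} their
mutual energy is at most $-u_*$. Fubini's theorem gives
$\cE_k\le\cE_{k+1}+c-u_*$. Now let $c\to0$.

(b) Expand $e^{-\beta U}$ in Mayer functions. In a connected graph, the extent
$D_i$ of the configuration along the $i$th axis is at most $N-1$. For $L>N-1$,
integrating over the translations of that graph gives the factor
$\prod_{i=1}^d(L-D_i)$. Hence $Z(\beta)$ is a polynomial in $L$ of degree at
most $dN$. Up to a constant, $\beta^{-\nu-1}Z(\beta)$ is the Laplace transform
of the continuous function $\Omega$. By Lagrange interpolation in $L$ and
uniqueness of the Laplace transform, $\Omega(E,L)$ is also a polynomial in $L$
of degree at most $dN$.

Suppose that $\Omega(\cdot,L)$ were analytic near $\cE_k$ for $dN+1$ different
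values of $L$. By interpolation, every coefficient of the polynomial would then
be analytic near $\cE_k$. But by Eq.~\eqref{clusters} and part (a), the
coefficient of $L^{dk}$ vanishes for $E\le\cE_k$ and is positive for
$\cE_k<E\le\cE_{k+1}$. This is a contradiction. For $k\ge2$ we have
$\Omega(\cE_k,L)>0$, because a single cluster fits into the box and
$\cE_1<\cE_k$. So the conclusion carries over to $S=\ln\Omega$.

(c) For $\cE_k<E\le\cE_{k+1}$, configurations with more than $k$ clusters do
not contribute to $\Omega$ or $\partial_E\Omega$. Equation~\eqref{clusters}
gives
\[
T_\infty(E)=\frac{\int_{U<E}(E-U)^{\nu}\,\cM_k(\diff U)}
{\nu\int_{U<E}(E-U)^{\nu-1}\,\cM_k(\diff U)}
\in\Bigl(0,\frac{E-\cE_k}{\nu}\Bigr].
\]
At such an energy, the polynomial $\Omega(E,\cdot)$ has degree exactly $dk$.
Hence $PV/T=d^{-1}L\,\partial_L\ln\Omega\to k$. $\square$

\medskip
\emph{Proof of Theorem 5.}
We use the following compactness theorem (Ref.~\cite{Hormander},
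Theorem~4.1.9). Let a sequence of subharmonic functions on a domain be locally
uniformly bounded above, and suppose that it does not tend to $-\infty$ locally
uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic
function $\psi$, and the upper limit of this subsequence is at most $\psi$ at
every point.

On $\mathrm{Re}\,s>0$ define
\[
\psi_L(s)=\ell^{-1}\ln|Z(\ell s)|,\qquad
\Phi(s)=\max_k\,(k-\cE_k\,\mathrm{Re}\,s).
\]
Each $\psi_L$ is subharmonic. Equation~\eqref{clusters} gives
$\psi_L\le\Phi+C/\ell$. It also gives $\psi_L(s)\to\Phi(s)$ for real $s>0$,
because the support of $\cM_k$ begins at $\cE_k$. The compactness theorem
therefore applies to every sequence $L\to\infty$.

Any subsequential limit satisfies $\psi\le\Phi$ almost everywhere, and hence
everywhere by the sub-mean-value inequality. It also satisfies $\psi\ge\Phi$ on
the positive real axis. In each open vertical strip on which $\Phi$ is affine,
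$\psi-\Phi$ is subharmonic and attains its maximum, zero, at an interior point.
By the maximum principle, $\psi=\Phi$ in that strip. Thus $\psi_L\to\Phi$ in
$L^1_{\rm loc}$.

The measure in the theorem is $\Delta\psi_L/2\pi$. It converges to
$\Delta\Phi/2\pi$ in the sense of distributions, and hence vaguely, since all
these measures are positive. The kinks of $\Phi$ correspond to the edges
$(k,k')$. They lie at $\mathrm{Re}\,s=(k'-k)/(\cE_{k'}-\cE_k)$, where the slope
of $\Phi$ increases by $\cE_{k'}-\cE_k$. $\square$

\end{document}
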